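\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Proba}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal Brownian approximation of the Riemann zeta function\\ near the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

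\begin{document}
\maketitle

\begin{abstract}
Vassaux proved that $\log\zeta$, followed along a random horizontal line of height at most $T$ and rescaled, converges to complex Brownian motion. We determine the exact speed of this convergence, unconditionally: for the uniform norm, every Wasserstein distance of finite order between the two processes equals
\[
(\kappa+o(1))\sqrt{\frac{\log\log\log T}{\log\log T}},
\]
where $\kappa$ is given by a variational formula. The main step is a coupling in which $\log\zeta$, without normalisation, stays within $O(1)$ of a Gaussian process on the whole half-line $\sigma\geq\hf$. We also show that the L\'evy--Prokhorov distance is of strictly larger order, because of the small primes.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statistics on horizontal lines.}
Let $\tau$ be uniform on $[0,T]$, and write $\log_j$ for the $j$-fold iterated logarithm. By Selberg's central limit theorem \cite{Sel,Tsang}, $\log\zeta(\hf+i\tau)/\sqrt{\log_2T}$ is asymptotically a standard complex Gaussian. Bourgade \cite{Bou} found the joint limit law at several nearby points. Vassaux \cite{Vas} then obtained a functional theorem: the process
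\begin{equation}
Z^{(T)}(\alpha)=\frac1{\sqrt{\log_2T}}\,\log\zeta\Big(\frac12+\frac1{(\log T)^\alpha}+i\tau\Big)
\end{equation}
converges in law in $\mathcal C^0([0,1],\C)$ to a complex Brownian motion $B$, normalised by $\E|B_\alpha|^2=\alpha$.

We ask how fast this happens. For a single value of $\zeta$, Tsang \cite{Tsang} bounded the error in the distribution function by $O((\log_3T)^2/\sqrt{\log_2T})$. Rates for finitely many values are given by Roberts \cite{Rob} and by Hsu and Wong \cite{HW}. For the whole path, the compactness argument of \cite{Vas} gives no rate, and we have found none in the literature.

More is known for models in which the $p^{-i\tau}$ are replaced by independent variables. Saksman and Webb \cite{SW} wrote the logarithm of the random Euler product as a Gaussian field plus a smooth remainder. Zhang \cite{Zha} approximated random series $\sum_p\xi_pp^{-1/2-\eta}$ by a Brownian motion at time $\log(1/\eta)$, with an almost sure error $O(\sqrt{\log_2(1/\eta)})$. For $\zeta$ itself there are Wasserstein limit theorems in the vertical direction, in negative Sobolev spaces \cite{SW,Fan}; they do not address the uniform norm.

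\subsection{Main results.}
For two random continuous functions and $1\leq r<\infty$, let $\mathcal W_r$ be the infimum, over all couplings, of the $L^r$ norm of their uniform distance. Let $g(y)=e^{y-e^y}$, a probability density on $\R$, and set
\begin{equation}\label{kappa}
\kappa=\sup\big\{\|F\|_2-\|g*F\|_2\ :\ F:\R\to\C\text{ has compact support and total variation}\leq1\big\}.
\end{equation}
We check in Section \ref{sec:gauss} that $0.25<\kappa<0.57$. None of our results assumes anything about the zeroes of $\zeta$.

\begin{theorem}\label{main}
For every fixed $1\leq r<\infty$, as $T\to\infty$,
\begin{equation}
\mathcal W_r\big(Z^{(T)},B\big)=(\kappa+o(1))\sqrt{\frac{\log_3T}{\log_2T}}\qquad\text{in }\mathcal C^0([0,1],\C).
\end{equation}
The same holds for the uniform norm over $\alpha\in[0,\infty]$, with $B_{\alpha\wedge1}$ in place of $B_\alpha$. Moreover, under any coupling, the uniform distance is at least $(\kappa-o(1))\sqrt{\log_3T/\log_2T}$ with probability $1-o(1)$.
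\end{theorem}

By Kantorovich duality, the case $r=1$ gives the asymptotic size of the largest possible error $|\E\Psi(Z^{(T)})-\E\Psi(B)|$ over all $1$-Lipschitz functionals $\Psi$.

The factor $\sqrt{\log_3T}$ appears only because $\log\zeta$ is smooth and Brownian motion is not. It disappears once $B$ is smoothed in the right way.

\begin{theorem}\label{strong}
There are absolute constants $c,C>0$ such that, for all large $T$, one can couple $\tau$ with a complex Brownian motion $B$ so that
\begin{equation}
R=\sup_{\sigma\geq1/2}\bigg|\log\zeta(\sigma+i\tau)-\int_0^{\log_2T}e^{-(\sigma-\frac12)e^v}\,dB_v\bigg|
\end{equation}
satisfies $\Proba(R>V)\leq Ce^{-c\sqrt V}$ for every $V\geq0$.
\end{theorem}

Thus every moment of $R$ is bounded independently of $T$. The error cannot tend to $0$: at $\sigma=2$ we are comparing a bounded variable with a non-degenerate Gaussian.

One might expect the L\'evy--Prokhorov distance to have the same order as $\mathcal W_r$. This is false. Let $\pi_a(T)$ be the L\'evy--Prokhorov distance between the laws of $Z^{(T)}$ and $B$ in $\mathcal C^0([0,a],\C)$.

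\begin{theorem}\label{prok}
Uniformly for $\hf\leq a\leq1-10\log_4T/\log_2T$,
\begin{equation}\label{prokeq}
\pi_a(T)=(1+o(1))\sqrt{\frac{\log_3T\,\log_5T}{2\log_2T}}.
\end{equation}
For $a=1$, the right-hand side is still a lower bound, and $\pi_1(T)\ll(\log_3T)^2/\sqrt{\log_2T}$.
\end{theorem}

\begin{remark}
The range in \eqref{prokeq} corresponds to $\sigma\geq\hf+(\log_3T)^{10}/\log T$. We do not determine the order of $\pi_1(T)$. Closer to the critical line this distance is sensitive to rare configurations of zeroes, for which our tail bounds are too weak.
\end{remark}

\subsection{Consequences.}
From now on $N=\log_2T$, and we work in the variable $u=-\log(\sigma-\hf)\in(-\infty,\infty]$. With $B_v=0$ for $v<0$, put
\begin{equation}\label{XG}
X(u)=\log\zeta(\hf+e^{-u}+i\tau),\qquad
G(u)=\int_0^Ne^{-e^{v-u}}dB_v=\int_\R B_{v\wedge N}\,g(v-u)\,dv .
\end{equation}
Then $Z^{(T)}(\alpha)=X(\alpha N)/\sqrt N$ and $R=\sup|X-G|$. L\'evy's inequality
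\begin{equation}\label{levy}
\Proba\Big(\sup_{v\leq t}|B_v|>h\Big)\leq2\,\Proba(|B_t|>h)=2e^{-h^2/t}
\end{equation}
shows that the oscillation of $B$ on an interval of length $t$ has $L^{2k}$ norm $O(\sqrt{kt})$. Applying Minkowski's inequality to the last integral in \eqref{XG}, we get, for $m\geq0$ and $k,t\geq1$,
\begin{equation}\label{GB}
\Big\|\sup_{m\leq u\leq m+1}|G(u)-B_{u\wedge N}|\Big\|_{2k}\ll\sqrt k,\qquad
\Big\|\sup_{u\geq N-t}|G(u)-B_N|\Big\|_{2k}\ll\sqrt{kt}.
\end{equation}
With $k=\lceil\log N\rceil$, Markov's inequality and a union bound give
\begin{equation}\label{GB2}
\Proba\Big(\sup_{u\geq0}|G(u)-B_{u\wedge N}|>C\sqrt{\log N}\Big)\ll\frac1N .
\end{equation}

The corollaries below also hold for $\Ima\log\zeta$, with the same proofs. The first replaces the error $o(\sqrt{\log_2T})$ in the reflection principle of \cite{Vas} by $O(1)$.

\begin{corollary}[Reflection principle with bounded error]
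One can couple $\tau$ with a standard real Gaussian $\mathcal N$ so that
\[
\sup_{\sigma\geq1/2}\log|\zeta(\sigma+i\tau)|-|\mathcal N|\sqrt{\hf\log_2T}
\]
is bounded in every $L^r$, $r<\infty$. In particular the supremum has expectation $\sqrt{\log_2T/\pi}+O(1)$.
\end{corollary}

\begin{proof}
Let $M$ be the maximum of $\Rea B$ on $[0,N]$, attained at $v^*$. It has the law of $|\mathcal N|\sqrt{N/2}$. By \eqref{XG},
\[
0\leq M-\sup_u\Rea G(u)\leq\int_\R\big(M-\Rea B_{(v^*+y)\wedge N}\big)g(y)\,dy .
\]
Given $v^*$, the two halves of the path seen from its maximum are Brownian meanders, up to a factor $1/\sqrt2$ \cite{Den}. A meander of length one has density $\sqrt{\pi/2}/b_1$ with respect to a three-dimensional Bessel process $b$ \cite{Imh}, and this density is square integrable. By Cauchy--Schwarz and scaling, a meander of any length has $L^r$ norm $O_r(\sqrt s)$ at time $s$. The integral therefore has $L^r$ norm $O_r(\int|y|^{1/2}g(y)\,dy)$. Now apply Theorem \ref{strong}.
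\end{proof}

The next statement involves values of $\alpha$ tending to $0$, which the convergence in law of $Z^{(T)}$ does not control.

\begin{corollary}[Darling--Erd\H os law]
As $T\to\infty$, the distribution function of
\[
\sqrt{2\log_4T}\max_{\frac1{\log T}\leq\eta\leq\frac1e}\frac{\log|\zeta(\hf+\eta+i\tau)|}{\sqrt{\hf\log(1/\eta)}}-2\log_4T-\frac12\log\frac{\log_5T}{4\pi}
\]
converges to $y\mapsto\exp(-e^{-y})$.
\end{corollary}

\begin{proof}
The maximum is that of $\Rea X(u)/\sqrt{u/2}$ over $1\leq u\leq N$. With $B_u$ in place of $X(u)$, the statement is the Brownian form of the theorem of Darling and Erd\H os \cite{DE}. By Theorem \ref{strong}, \eqref{GB} and a union bound, $|X(u)-B_u|\leq R'\sqrt{\log(2+u)}$ on $[0,N]$, with $R'$ tight. For $u\geq\log N$ the two ratios thus differ by $o(1/\sqrt{\log_2N})$, uniformly and in probability. For $u\leq\log N$ both are $O(\sqrt{\log_3N})$ in probability, so this range does not affect the limit.
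\end{proof}

Finally, it is shown in \cite{Vas} that the number of sign changes of $\log|\zeta(\sigma+i\tau)|$ tends to infinity in probability. We can make this quantitative.

\begin{corollary}[Sign changes]
For every $\eps>0$ there is $c_\eps>0$ such that, for large $T$, with probability at least $1-\eps$ the function $\log|\zeta(\sigma+i\tau)|$ changes sign at least $c_\eps\sqrt{\log_2T/\log_3T}$ times on $[\hf,\frac32]$.
\end{corollary}

\begin{proof}
Let $\delta=\sqrt{\log N/N}$. By Theorem \ref{strong} and \eqref{GB2}, with probability $1-o(1)$ the path $Z^{(T)}$ is within $C\delta$ of a complex Brownian motion on $[0,1]$. Every downcrossing of $[-2C\delta,2C\delta]$ by the real part of the latter then forces a sign change. The number of downcrossings, multiplied by $\delta$, converges in law to a positive multiple of the local time at $0$ \cite[Theorem 6.1]{MP}, which is almost surely positive.
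\end{proof}

\subsection{Notations.}
The constants $c,C$, and those implied by $\ll$ and $O$, are absolute unless a subscript says otherwise. We always take $T$ large, $p$ denotes a prime, and $k_0$ is a large absolute integer. The function $\log\zeta$ is continued horizontally from $+\infty$, which is almost surely possible. We say that a statement holds \emph{$k$-typically} if it fails with probability $O(e^{-k})$. For instance, $\|Y\|_{2k}\leq A$ implies that $Y\ll A$ $k$-typically. Two couplings with a common marginal are always glued by making them conditionally independent given that marginal.

\section{Overview of the proofs}

\subsection{The three ingredients.}
The central object is the walk over primes
\[
\Sigma(v)=\sum_{\log\log p\leq v}p^{-\frac12-i\tau}.
\]
Our first ingredient, proved in Section \ref{sec:dir}, is a single coupling of this walk with Brownian motion which works for every $k$ at once.

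\begin{proposition}\label{walk}
There is a coupling of $\tau$ and $B$ such that, for every integer $k\geq k_0$, $k$-typically
\begin{align}
\sup_{v\leq N-9\log k}|\Sigma(v)-B_v|&\leq\sup_{v\leq\log\log k}|B_v|+O(\sqrt k),\label{walk1}\\
\sup_{v\leq N-\log k}|\Sigma(v)-B_v|&\ll\sqrt{k\log k}.\label{walk2}
\end{align}
\end{proposition}

The second, proved in Section \ref{sec:zero}, relates $X$ to the primes. Selberg's weight is $w_x(n)=w(\log n/\log x)$, where $w(a)$ equals $1$, $1-\frac12(a-1)^2$, $\frac12(3-a)^2$ and $0$ on $[0,1]$, $[1,2]$, $[2,3]$ and $[3,\infty)$ respectively. It is continuous and non-increasing. Writing $\eta=e^{-u}$, set
\[
P_x(u)=\sum_pw_x(p)\,p^{-\frac12-\eta-i\tau}.
\]

\begin{proposition}\label{zeta}
Let $k\geq2$ be an integer.
\begin{enumerate}
\item[(i)] Suppose that $\lambda\geq100k$ and $x=T^{1/\lambda}\geq2$, and let $u_x=N-\log(4\lambda)$. Then $k$-typically
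\begin{align}
X(u)-P_x(u)&\ll\sqrt k+\lambda x^{-\eta/2}&&\text{for all }u\leq u_x,\label{zeta1}\\
X(u)-X(u_x)&\ll\lambda^2&&\text{for all }u_x\leq u\leq\infty.\label{zeta2}
\end{align}
\item[(ii)] If $T^{1/(100k)}<2$, then $k$-typically $\sup_u|X(u)|\ll k^2$.
\end{enumerate}
\end{proposition}

The third is purely Gaussian and is proved in Section \ref{sec:gauss}. To reach the constant $\kappa$, we compare $G$ with a second Brownian motion, which depends non-linearly on $B$.

\begin{proposition}\label{gauss}
For every $\eps>0$ there is a coupling of two complex Brownian motions $B,\tilde B$ such that, with $G$ defined from $B$ by \eqref{XG},
\[
\limsup_{N\to\infty}\frac1{\sqrt{\log N}}\Big\|\sup_{0\leq u\leq N}|G(u)-\tilde B_u|\Big\|_r\leq\kappa+\eps\qquad(1\leq r<\infty).
\]
\end{proposition}

We now deduce the three theorems.

\subsection{Proof of Theorem \ref{strong}.}
Use the coupling of Proposition \ref{walk}. Let $k\geq k_0$, and let $\lambda,x$ be as in Proposition \ref{zeta}(i). We have $P_x(u)=\int\Sigma\,d\nu$, where $\nu$ is the probability measure defined by
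\[
\nu([v,\infty))=w_x(e^{e^v})\,e^{-e^{v-u}}.
\]
This measure is carried by $v\leq N-\log(\lambda/3)$. It agrees with $g(v-u)\,dv$ on $v<N-\log\lambda$, and both measures give mass $x^{-\eta}$ to the rest of the line. By \eqref{XG}, $|\int B\,d\nu-G(u)|$ is therefore at most $x^{-\eta}$ times the oscillation of $B$ on $[N-\log\lambda,N]$. That oscillation is $k$-typically $\ll\sqrt{k\log\lambda}\ll\lambda$. With \eqref{zeta1}, we find that $k$-typically, for all $u\leq u_x$,
\begin{equation}\label{master}
|X(u)-G(u)|\leq\sup_{v\leq N-\log(\lambda/3)}|\Sigma(v)-B_v|+O\big(\sqrt k+\lambda x^{-\eta/2}\big).
\end{equation}

If $T^{1/(100k)}\geq2$, take $\lambda=100k$. By \eqref{walk2}, the right-hand side of \eqref{master} is $k$-typically $O(k)$. For $u\geq u_x$, we use \eqref{zeta2} and the second bound in \eqref{GB}. Altogether $R\ll k^2$ $k$-typically.

If $T^{1/(100k)}<2$, the same conclusion follows from Proposition \ref{zeta}(ii), because $k$-typically $\sup|G|\leq\sup_{v\leq N}|B_v|\ll\sqrt{kN}\ll k$. Hence $\Proba(R>Ck^2)\ll e^{-k}$ for all $k\geq k_0$, which is the theorem.\qed

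\subsection{Proof of Theorem \ref{main}.}
For the upper bound, glue the couplings of Theorem \ref{strong} and Proposition \ref{gauss}. Then
\[
\sup_{u\geq0}|X(u)-\tilde B_{u\wedge N}|\leq R+\sup_{0\leq u\leq N}|G(u)-\tilde B_u|+\sup_{u\geq N}|G(u)-G(N)|.
\]
The first and last terms are bounded in $L^r$, by Theorem \ref{strong} and \eqref{GB}. We divide by $\sqrt N$, note that $\tilde B_{\alpha N}/\sqrt N$ is a Brownian motion, and let $\eps\to0$.

For the lower bound, fix $\eps>0$ and a function $F$ as in \eqref{kappa} with $\|F\|_2-\|g*F\|_2>\kappa-\eps$. After a translation, $F(v)=\mu([v,\infty))$ almost everywhere, where $\mu$ is a complex measure on some interval $(0,L)$, of total mass $0$ and norm at most $1$. Then
\begin{equation}\label{gF}
g*F(v)=\int e^{-e^{v-u}}d\mu(u).
\end{equation}
The functional
\[
\Psi(f)=\max_{0\leq j\leq N/L-1}\Big|\int f(u+jL)\,d\mu(u)\Big|\qquad(j\text{ an integer})
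\]
is $1$-Lipschitz on $\mathcal C^0([0,N],\C)$. For a Brownian motion $\tilde B$, the integrals equal $\int F(v-jL)\,d\tilde B_v$. They are independent complex Gaussians of variance $\|F\|_2^2$, so $\Psi(\tilde B)\geq(\|F\|_2-\eps)\sqrt{\log N}$ with probability $1-o(1)$.

For $G$, the integrals equal $\int_0^N(g*F)(v-jL)\,dB_v$, and have variance at most $\|g*F\|_2^2$. A union bound and Theorem \ref{strong} give $\Psi(X)\leq(\|g*F\|_2+\eps)\sqrt{\log N}$ with probability $1-o(1)$.

These two statements concern only the marginal laws. So under any coupling, with probability $1-o(1)$,
\[
\sup_{0\leq u\leq N}|X(u)-\tilde B_u|\geq\Psi(\tilde B)-\Psi(X)\geq(\kappa-3\eps)\sqrt{\log N}.
\]
This gives all the lower bounds in the theorem.\qed

\subsection{Proof of Theorem \ref{prok}.}
Put $k=\lceil\log N\rceil$, $t=\log\log k$ and $h=\sqrt{\frac12t\log N}$. Then $\sqrt k=o(h)$, and \eqref{prokeq} says that $\pi_a\sim h/\sqrt N$.

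For the upper bound, apply \eqref{master} with $\lambda=100k^9$. If $u\leq aN\leq N-10\log_2N$, then $u\leq u_x$ and $\eta\log x\gg k$, so $\lambda x^{-\eta/2}\ll1$. By \eqref{walk1} and \eqref{GB2}, outside an event of probability $O(1/N)$,
\[
\sup_{0\leq u\leq aN}|X(u)-B_u|\leq\sup_{v\leq t}|B_v|+O(\sqrt k).
\]
By \eqref{levy}, the supremum on the right exceeds $h$ with probability at most $2/\sqrt N=o(h/\sqrt N)$. Thus $\pi_a\leq(1+o(1))h/\sqrt N$. The upper bound for $\pi_1$ follows in the same way from \eqref{GB2} and Theorem \ref{strong} with $V=C\log^2N$.

For the lower bound, apply \eqref{zeta1} with $\lambda=100k$ at $u=t$, that is, at $\eta=1/\log k$. The primes $p\leq k$ contribute at most $2\sqrt k$ to $P_x(t)$. Since $\sum_{p>k}p^{-1-2/\log k}\ll1$, the others $k$-typically contribute $O(\sqrt k)$, by Lemma \ref{max} below. Hence $\Proba(|X(t)|>C\sqrt k)\ll1/N$. Fix $0<\eps<\hf$. If we had $\pi_a<(1-2\eps)h/\sqrt N$, then
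\[
N^{-(1-\eps)^2/2}=\Proba\big(|B_t|\geq(1-\eps)h\big)\leq\Proba\big(|X(t)|\geq\eps h\big)+\frac h{\sqrt N}\ll\frac h{\sqrt N},
\]
which is false for large $T$. This argument applies to every $a\in[\hf,1]$.\qed

\section{Coupling of Dirichlet sums}\label{sec:dir}

Here we prove Proposition \ref{walk}. Let $(U_p)$ be independent and uniform on the unit circle, and let $\Sigma^*(v)=\sum_{\log\log p\leq v}U_p/\sqrt p$. We couple $\Sigma$ with $\Sigma^*$, and then $\Sigma^*$ with $B$. Both steps use a maximal inequality, obtained by the bisection argument of M\'oricz \cite{Mor}.

\begin{lemma}\label{max}
Let $k\geq2$ be an integer, let $(a_p)$ be supported on $p\leq T^{1/k}$, and put $s^2=\sum|a_p|^2$. Then
\[
\Big\|\max_y\Big|\sum_{p\leq y}a_pp^{-i\tau}\Big|\Big\|_{2k}\ll s\sqrt k .
\]
The same holds with $p^{-2i\tau}$ in place of $p^{-i\tau}$. It also holds with $U_p$, for any finite support.
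\end{lemma}

\begin{proof}
The $k$th power of the complete sum is $\sum_{n\leq T}b_nn^{-i\tau}$, with $\sum|b_n|^2\leq k!\,s^{2k}$. Its mean square is $\ll\sum|b_n|^2$ by the mean value theorem \cite{MV}. The same is true for $2\tau$, and for $(U_p)$ the mean square equals $\sum|b_n|^2$. So the complete sum has norm at most $Ds$, with $D=C\sqrt k$.

We show by induction on the size of the support that the maximum has norm at most $KDs$, where $K=(1-2^{-1/4})^{-1}$. Choose $p_0$ in the support such that the ranges $p<p_0$ and $p>p_0$ each contribute at most $s^2/2$ to $s^2$. Let $M_-,M_+$ be the maxima for these two ranges. The full maximum is at most $|\sum_{p\leq p_0}a_pp^{-i\tau}|+\max(M_-,M_+)$. Its norm is thus at most $Ds+2^{1/(2k)}KDs/\sqrt2\leq KDs$.
\end{proof}

\subsection{From $p^{-i\tau}$ to independent phases.}

\begin{lemma}\label{stein}
There is a coupling of $\tau$ and $(U_p)$ such that, for every integer $k\geq k_0$, $k$-typically
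\[
\sup_{v\leq N-9\log k}|\Sigma(v)-\Sigma^*(v)|\ll\sqrt k.
\]
\end{lemma}

The idea is that sums over blocks of primes become close to their models in total variation, once a little noise is added. Polynomials whose degrees decrease as the primes grow, and Taylor expansions of band-limited functions of prime sums, are familiar from \cite{Har1,ABR,Har2}. Here we apply them to densities.

\begin{proof}
Let $y_j=T^{j^{-9}}$, and let $J$ be the largest integer with $y_J\geq2$, so that $J\asymp(\log T)^{1/9}$. Since $\log\log y_k=N-9\log k$, there is nothing to prove for $k>J$. For $k_0\leq j\leq J$, let $S_j$, $S_j^*$ and $s_j^2$ be the sums of $p^{-1/2-i\tau}$, $U_p/\sqrt p$ and $1/p$ over $y_{j+1}<p\leq y_j$. Mertens' theorem gives $s_j^2\ll1/j+1/\log y_j$. Hence
\begin{equation}\label{s4}
\sum_js_j^4\ll\sum_{p\leq T}\frac1p\bigg(\Big(\frac{\log p}{\log T}\Big)^{1/9}+\frac1{\log p}\bigg)\ll1,
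\end{equation}
with a constant independent of $k_0$.

\smallskip\noindent\emph{Step 1: the noise.}
Let $\xi_j,\xi_j^*$ be independent complex variables, whose real and imaginary parts are independent with density proportional to $\big(\sin(3j^2t)/(3j^2t)\big)^{2j}$. Then
\begin{equation}\label{noise}
\Proba(|\xi_j|>2j^{-2})\ll\sqrt j\int_3^\infty t^{-2j}dt\ll e^{-j}.
\end{equation}
Let $f_j$ be the density of $\xi_j$ on $\C=\R^2$, and put $\Omega_j=12j^3$ and $n_j=j^7$. Bernstein's inequality states that $\|f'\|_1\leq\omega\|f\|_1$ when $f\in L^1(\R)$ is entire of exponential type $\omega$ \cite[Chapter 11]{Boas}. It gives $\|\partial_1^a\partial_2^bf_j\|_1\leq(\Omega_j/2)^{a+b}$. Let $Q_j(z,w)$ be the Taylor polynomial of $w\mapsto f_j(z-w)$ at $0$, of degree $2n_j-1$. By Taylor's formula with integral remainder,
\[
\int_\C|f_j(z-w)-Q_j(z,w)|\,dz\leq E_j(w):=\frac{(\Omega_j|w|)^{2n_j}}{(2n_j)!}.
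\]
Fix $k_0\leq k\leq J$; all products below run over $k\leq j\leq J$. Writing each $Q_j$ as a probability density plus a remainder and expanding, we obtain
\begin{equation}\label{prod}
\int\Big|\prod f_j(z_j-w_j)-\prod Q_j(z_j,w_j)\Big|\,dz\leq\prod(1+E_j(w_j))-1 .
\end{equation}
Since $\E|S_j^*|^{2n}\leq n!\,s_j^{2n}$ and $s_j\ll1$, we also have, if $k_0$ is large enough,
\begin{equation}\label{Ej}
\E E_j(S_j^*)\leq(\Omega_j^2s_j^2/n_j)^{n_j}=(144s_j^2/j)^{n_j}\leq e^{-j}.
\end{equation}

\smallskip\noindent\emph{Step 2: total variation.}
Let $\Pi$ be a polynomial in the pairs $(\Rea w_j,\Ima w_j)$, of degree at most $2n_j$ in the $j$th pair. Let $[\Pi]$ be the sum of the moduli of its coefficients. Put $H=\prod y_j^{2n_j}$, so that $H\leq T^{1/10}$ for large $k_0$. Then $\Pi(S)$ is a linear combination of terms $(m/n)^{i\tau}$ with $m,n\leq H$, and the moduli of the coefficients add up to at most $H[\Pi]$. The terms with $m=n$ give exactly $\E\Pi(S^*)$. For $m\neq n$ we have $|\E(m/n)^{i\tau}|\leq2H/T$. Therefore
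\begin{equation}\label{compare}
|\E\Pi(S)-\E\Pi(S^*)|\leq2T^{-4/5}[\Pi].
\end{equation}
We apply this to $\prod(1+E_j)$ and to $\prod Q_j(z_j,\cdot)$. The relevant bounds are
\[
[1+E_j]\leq e^{2\Omega_j},\qquad\int_\C[Q_j(z,\cdot)]\,dz\leq e^{\Omega_j},\qquad\sum_{j\leq J}\Omega_j\ll(\log T)^{4/9}.
\]

Let $Y_j=S_j+\xi_j$ and $Y_j^*=S_j^*+\xi_j^*$, with $\xi$ independent of $\tau$ and $\xi^*$ independent of $U$. The density of $(Y_j)_{j\geq k}$ is $\mu_k(z)=\E\prod f_j(z_j-S_j)$; define $\mu_k^*$ likewise. Use \eqref{prod} with $w=S$ and with $w=S^*$, then \eqref{compare}, and finally \eqref{Ej} with the independence of the $S_j^*$. This gives
\begin{equation}\label{TV}
\|\mu_k-\mu_k^*\|_1\leq2\Big(\prod(1+e^{-j})-1\Big)+T^{-1/2}\ll e^{-k}.
\end{equation}

\smallskip\noindent\emph{Step 3: the coupling.}
Sample the pairs $(Y_j,Y_j^*)$ in the order $j=J,J-1,\dots,k_0$. At each step, use a maximal coupling of the two conditional laws given the respective earlier values. The probability that the first disagreement occurs at $j$ is at most
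\[
\iint\mu_{j+1}(z)\bigg|\frac{\mu_j(z_j,z)}{\mu_{j+1}(z)}-\frac{\mu_j^*(z_j,z)}{\mu^*_{j+1}(z)}\bigg|\,dz_j\,dz
\leq\|\mu_j-\mu_j^*\|_1+\|\mu_{j+1}-\mu_{j+1}^*\|_1\ll e^{-j},
\]
by \eqref{TV}. (The densities are positive almost everywhere, and $\mu_{J+1}=\mu_{J+1}^*=1$.) Then sample $(\tau,\xi)$ given $Y$, and $(U,\xi^*)$ given $Y^*$. This coupling does not depend on $k$.

For each $k$, we have $k$-typically $Y_j=Y_j^*$ for all $j\geq k$. By \eqref{noise}, it follows that $k$-typically $\sum_{j\geq k}|S_j-S_j^*|\ll1$. It remains to control incomplete blocks. Let $M_j$ be the largest modulus of an initial part of the sum $S_j$. By Lemma \ref{max} and \eqref{s4},
\[
\E\max_{j\geq k}M_j^{2k}\leq(Ck)^k\sum_js_j^{2k}\leq(C'k)^k .
\]
So $\max_{j\geq k}M_j\ll\sqrt k$ $k$-typically, and the same holds for the sums $S_j^*$.
\end{proof}

\subsection{From independent phases to Brownian motion.}
The next lemma is in the spirit of the Gaussian approximations in \cite{SW,Zha}. We need a precise tail bound, which Skorokhod's embedding provides.

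\begin{lemma}\label{skor}
There is a coupling of $(U_p)$ and $B$ such that, for every integer $k\geq k_0$, $k$-typically
\[
\sup_{v\in\R}|\Sigma^*(v)-B_v|\leq\sup_{v\leq\log\log k}|B_v|+O(\sqrt k).
\]
\end{lemma}

\begin{proof}
Let $W^0,W^1,\dots$ be independent complex Brownian motions, and define $B$ by $B_{n+s}-B_n=W^n_s$ for $0\leq s\leq1$. Take the primes with $n<\log\log p\leq n+1$ in increasing order. For each of them, run $W^n$ until it has moved by a distance $p^{-1/2}$ from its previous stopping position. Call the displacement $U_p/\sqrt p$ and the time taken $\theta_p/p$. Choose $U_2$ independently.

By the strong Markov property and rotation invariance, the $U_p$ are independent and uniform. By scaling, the $\theta_p$ are independent copies of the exit time from the unit disc, which has mean $1$ and an exponential tail. For $0\leq s\leq1$,
\[
\Sigma^*(n+s)-\Sigma^*(n)=W^n_{A_n(s)},\qquad A_n(s)=\sum_{n<\log\log p\leq n+s}\frac{\theta_p}p .
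\]
Put $\Delta_n=\sup_{s\leq1}|W^n_{A_n(s)}-W^n_s|$ and $m=\lfloor\log\log k\rfloor$. For $v\leq m$ we have trivially $|\Sigma^*(v)|\leq2\sqrt k$. So it suffices to show that $\sum_{i\geq0}\Delta_{m+i}\ll\sqrt k$ $k$-typically.

Let $i_0$ be a large absolute constant. The terms $i\leq i_0$ are handled by Lemma \ref{max} and \eqref{levy}. Now let $n=m+i$ with $i>i_0$. The primes involved exceed $b=\exp(e^n)\geq k^{e^{i-1}}$, so $\sum p^{-2}\ll1/b$. Hence
\[
\E\exp\Big(t\sum_{n<\log\log p\leq n+1}\frac{\theta_p-1}p\Big)\leq e^{Ct^2/b}\qquad(|t|\leq cb).
\]
By Doob's inequality, the probability that some partial sum of the $(\theta_p-1)/p$ exceeds $e^{-i}$ in modulus is at most $2\exp(-cbe^{-2i})\leq2e^{-k-i}$. Outside this event, Mertens' theorem gives $\sup_s|A_n(s)-s|\leq Ce^{-i}\leq1$.

Cover $[0,2]$ by $O(e^i)$ intervals of length $Ce^{-i}$ and apply \eqref{levy} to $W^n$ on each. We find that $\Delta_n\ll e^{-i/2}\sqrt{k+i}$ outside an event of probability $O(e^{-k-i})$. Summing over $i$ finishes the proof.
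\end{proof}

\begin{proof}[Proof of Proposition \ref{walk}]
Gluing the couplings of Lemmas \ref{stein} and \ref{skor} gives \eqref{walk1}. The primes with $N-9\log k<\log\log p\leq N-\log k$ are at most $T^{1/k}$ and satisfy $\sum1/p\ll\log k$. By Lemma \ref{max} and \eqref{levy}, both $\Sigma$ and $B$ $k$-typically oscillate by $O(\sqrt{k\log k})$ on this range. The same bound holds for $\sup_{v\leq\log\log k}|B_v|$, and \eqref{walk2} follows.
\end{proof}

\section{The effect of the zeroes}\label{sec:zero}

We prove Proposition \ref{zeta} by Selberg's method, as in \cite{Tsang,Vas}, keeping the estimates uniform in both $k$ and $\sigma$. Write the non-trivial zeroes as $\rho=\hf+\beta+i\gamma$, counted with multiplicity. Put $\eta_x=4/\log x=e^{-u_x}$ and
\[
D(\eta)=\sum_n\Lambda(n)w_x(n)\,n^{-\frac12-\eta-it}.
\]
We quote two results from \cite{Sel}, namely Theorem 1 and equation (4.9). For the first, see also \cite[Theorem 9.19(C)]{Tit}.

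\begin{lemma}[Selberg]\label{selberg}
\leavevmode
\begin{enumerate}
\item[(i)] Uniformly for $b\geq0$, there are $O(T^{1-b/4}\log T)$ zeroes with $\beta>b$ and $|\gamma|\leq2T$.
\item[(ii)] Let $t\geq2$ and $2\leq x\leq t^2$. Suppose that
\begin{equation}\label{good}
|t-\gamma|>x^{3|\beta|}/\log x\quad\text{for every zero with }|\beta|>2/\log x.
\end{equation}
Then, for all $\eta\geq\eta_x$,
\[
\frac{\zeta'}{\zeta}(\hf+\eta+it)=-D(\eta)+O\big(x^{-\eta/2}(|D(\eta_x)|+\log t)\big).
\]
\end{enumerate}
\end{lemma}

\subsection{Away from the critical line.}
Let $k,\lambda,x$ be as in Proposition \ref{zeta}(i), and take $t=\tau$. Since $k\leq\log T/(100\log2)$, we have $\tau\geq\sqrt T$ $k$-typically. Group the zeroes according to the integer $j$ with $j<|\beta|\log x\leq j+1$. By Lemma \ref{selberg}(i) and the symmetry $\beta\mapsto-\beta$, condition \eqref{good} fails with probability
\[
\ll\sum_{j\geq2}e^{-j\lambda/4}\log T\,\frac{e^{3j}}{\log x}\ll\lambda e^{-\lambda/2}\ll e^{-k}.
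\]
By Lemma \ref{max}, the primes $k$-typically contribute $O(\sqrt k\log x)$ to $D(\eta_x)$. Higher prime powers contribute $O(\log x)$. So $k$-typically
\begin{equation}\label{logder}
D(\eta_x)\ll\log T,\qquad\frac{\zeta'}\zeta(\hf+\eta+i\tau)=-D(\eta)+O(x^{-\eta/2}\log T)\quad(\eta\geq\eta_x).
\end{equation}
Integrating from $\eta$ to $\infty$ gives
\[
X(u)=\sum_{n\geq2}\frac{\Lambda(n)w_x(n)}{n^{\frac12+\eta+i\tau}\log n}+O(\lambda x^{-\eta/2}).
\]
The primes give $P_x(u)$, while cubes and higher powers give $O(1)$. By partial summation, the squares give at most $\max_{y\leq x^{3/2}}|\sum_{p\leq y}p^{-1-2i\tau}|$, uniformly in $\eta$. This is $k$-typically $O(\sqrt k)$ by Lemma \ref{max}, which proves \eqref{zeta1}.

\subsection{Reaching the critical line.}
We keep \eqref{good} and \eqref{logder}. We may also assume that $|\tau-\gamma|\geq\eta_xe^{-\lambda}$ for all zeroes, since this fails with probability $O(\lambda e^{-\lambda})$. Let $s_x=\hf+\eta_x+i\tau$, and for a given zero write $d=\tau-\gamma$.

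By \eqref{good}, either $|\beta|\leq\eta_x/2$ or $|d|>3|\beta|$. In both cases $|\beta|\leq\frac12|\eta_x+id|$. It follows that $|s_x-\rho|\asymp|\eta_x+id|$, and that
\[
\Rea\frac1{s_x-\rho}+\Rea\frac1{s_x-(1-\bar\rho)}
=\frac{2\eta_x(\eta_x^2+d^2-\beta^2)}{|\eta_x+id-\beta|^2\,|\eta_x+id+\beta|^2}\asymp\frac{\eta_x}{\eta_x^2+d^2}.
\]
Hadamard's factorisation gives $\sum_\rho\Rea\frac1{s_x-\rho}=\Rea\frac{\zeta'}\zeta(s_x)+O(\log T)$, which is $O(\log T)$ by \eqref{logder}. Therefore
\begin{equation}\label{count}
\sum_\rho\frac{\eta_x^2}{\eta_x^2+(\tau-\gamma)^2}\ll\eta_x\log T\ll\lambda .
\end{equation}

Let $s=\hf+\eta+i\tau$ with $0\leq\eta\leq\eta_x$. The same factorisation gives $(\zeta'/\zeta)'(s)=-\sum_\rho(s-\rho)^{-2}+O(1)$. Integrating twice,
\[
\log\zeta(s)-\log\zeta(s_x)=(s-s_x)\frac{\zeta'}\zeta(s_x)+\sum_\rho\Big(\log\frac{s-\rho}{s_x-\rho}-\frac{s-s_x}{s_x-\rho}\Big)+O(1).
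\]
The first term is $O(\lambda)$. A zero with $|d|>2\eta_x$ contributes $O(\eta_x^2/d^2)$, so by \eqref{count} these zeroes give $O(\lambda)$ in total. Again by \eqref{count}, there are $O(\lambda)$ zeroes with $|d|\leq2\eta_x$. Each satisfies $|s_x-\rho|\asymp\eta_x$ and $\eta_xe^{-\lambda}\leq|s-\rho|\ll\eta_x$, so contributes $O(\lambda)$. This proves \eqref{zeta2}.

In part (ii) of the proposition we have $k\gg\log T$. The distance from $\tau$ to $0$ and to every ordinate is $k$-typically at least $e^{-k}/\log T$. For $\hf\leq\sigma\leq2$ and $t\geq2$, we have \cite[Theorem 9.6(B)]{Tit}
\[
\log\zeta(\sigma+it)=\sum_{|t-\gamma|\leq1}\log(\sigma+it-\rho)+O(\log t),
\]
and the sum has $O(\log t)$ terms. For $0<t\leq2$ we have $\log\zeta(\sigma+it)\ll1+|\log t|$, and for $\sigma\geq2$ the function is bounded. Hence $k$-typically $\sup|X|\ll(k+N)\log T\ll k^2$. Proposition \ref{zeta} is proved.\qed

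\section{Optimal coupling of the Gaussian processes}\label{sec:gauss}

Write $\cG f(u)=\int f(u+y)g(y)\,dy$ and $q(y)=e^{-e^y}-\one_{y\leq0}$, so that $|q(y)|\leq e^{-|y|}$. Let $f$ be locally absolutely continuous with a derivative of polynomial growth, and let $F(v)=\mu([v,\infty))$ for a finite measure $\mu$. Fubini's theorem gives
\begin{equation}\label{q}
\cG f(u)-f(u)=\int f'(v)q(v-u)\,dv,\qquad g*F-F=q*\mu .
\end{equation}
The second identity shows that $\kappa\leq\|q\|_2<0.57$, because
\[
\|q\|_2^2=\int_0^1(1-e^{-t})^2\frac{dt}t+\int_1^\infty e^{-2t}\frac{dt}t=0.3228\ldots
\]
Taking $F=\frac12\one_{(0,1]}$, formula \eqref{gF} and Frullani's integral give $\kappa\geq\frac12\big(1-\sqrt{2\log\cosh(1/2)}\big)>0.25$.

The proof of Proposition \ref{gauss} has three steps. We solve a coupling problem in finite dimension, apply the solution to Brownian bridges on long blocks, and then average over the position of the blocks.

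\subsection{A coupling in finite dimension.}

\begin{lemma}\label{finite}
Let $E$ be a finite-dimensional Euclidean space with closed unit ball $\cU$, and let $\Phi$ be the probability measure on $E$ with density proportional to $e^{-|f|^2}$. Let $A_1,A_2$ be linear maps from $E$ to a normed space, and suppose that $A_1\cU$ and $A_2\cU$ are at Hausdorff distance at most $\delta$. Then there are random vectors $f,\tilde f$, each of law $\Phi$, and a finite constant $C_0$ such that almost surely
\[
\|A_1f-A_2\tilde f\|\leq\delta\max(|f|,|\tilde f|)+C_0 .
\]
\end{lemma}

\begin{proof}
Let $\varphi(f)$ be the point of least norm in the closed convex set $\{h:\|A_1f-A_2h\|\leq\delta|f|\}$. This is a Borel map, and $|\varphi(f)|\leq|f|$ by hypothesis. Fix a large $t_0$. For $|f|>t_0$, let $P(f,\cdot)$ be the uniform law on the unit ball centred at $(1-2/|f|)\varphi(f)$. For $|f|\leq t_0$, let $P(f,\cdot)=0$. Every $h$ in this ball satisfies
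\[
|h|\leq|f|-1,\qquad\|A_1f-A_2h\|\leq\delta|f|+3\|A_2\|.
\]
Put $t=\max(t_0,|h|+1)$. The density of $\Phi P$ at $h$ is $\ll_E\Phi(|f|\geq t)\ll_Et^{\dim E}e^{-t^2}$, whereas that of $\Phi$ is $\gg_Ee^{-(t-1)^2}$. So $\Phi P\leq\frac12\Phi$ if $t_0$ is large. Exchanging $A_1$ and $A_2$ gives a second kernel $Q$ with $\Phi Q\leq\frac12\Phi$.

The map $(a,b)\mapsto(\Phi-bQ,\Phi-aP)$ preserves the set of pairs of measures with $0\leq a,b\leq\Phi$. It is a contraction for the $L^\infty$ norm of their densities with respect to $\Phi$. Let $(a,b)$ be its fixed point. The measure
\[
a(df)P(f,d\tilde f)+b(d\tilde f)Q(\tilde f,df)
\]
has marginals $\Phi-a_0$ and $\Phi-b_0$, where $a_0,b_0$ are the restrictions of $a,b$ to $t_0\,\cU$. In particular $a_0$ and $b_0$ have the same mass. Add any measure with marginals $a_0,b_0$. It has bounded support, so the sum is the required coupling.
\end{proof}

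\subsection{Brownian bridges on a block.}
Let $\ell$ be a large integer and $L=3\ell^3$. Let $E$ be the space of continuous $f:\R\to\C$ that vanish outside $[0,L]$ and are affine between consecutive points of $\ell^{-1}\Z$. We give it the norm $|f|=\|f'\|_2$, so that $\Phi$ is the law of a linearly interpolated Brownian bridge. Let $A_1f$ and $A_2f$ be the restrictions of $\cG f$ and $f$ to $[\ell,L-\ell]$, with the uniform norm.

\begin{lemma}\label{haus}
The Hausdorff distance between $A_1\cU$ and $A_2\cU$ is at most $\kappa+O(\ell^{-1/2})$.
\end{lemma}

\begin{proof}
Let $\mathcal K\supset\cU$ be the set of all absolutely continuous $f$ vanishing outside $[0,L]$ with $\|f'\|_2\leq1$. The linear interpolation of $f\in\mathcal K$ lies in $\cU$ and is uniformly within $\ell^{-1/2}$ of $f$. So we may replace $\cU$ by $\mathcal K$.

By the Hahn--Banach theorem, it is enough to compare the support functions of $A_1\mathcal K$ and $A_2\mathcal K$ at a complex measure $\mu$ on $[\ell,L-\ell]$ of norm at most $1$. With $F(v)=\mu([v,\infty))$, we have $\int\cG f\,d\mu=\int f'\cdot(g*F)$ and $\int f\,d\mu=\int f'F$. Since $f'$ ranges over the mean-zero functions in the unit ball of $L^2[0,L]$, the two support functions are
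\[
\min_{z\in\C}\|g*F-z\|_{L^2[0,L]}\qquad\text{and}\qquad\min_{z\in\C}\|F-z\|_{L^2[0,L]}.
\]
Both minima are attained with $|z|\leq1$. For any such $z$, put $H=F-z$, $a=\|H\|_{L^2[0,L]}$ and $b=\|g*H\|_{L^2[0,L]}$. It suffices to show that $|a-b|\leq\kappa+O(\ell^{-1/2})$.

We may assume that $|a-b|>\frac14$. Since $|H|\leq2$, \eqref{q} gives $|a^2-b^2|\leq4\|q*\mu\|_1\leq8$, so $a\leq32$. The function $H$ is constant on each side of $[\ell,L-\ell]$, so it is $O(\ell^{-1/2})$ there. Hence $H_0=H\one_{[0,L]}$ has total variation at most $1+O(\ell^{-1/2})$, and by \eqref{kappa},
\[
0\leq a-\|g*H_0\|_2\leq\kappa+O(\ell^{-1/2}).
\]
It remains to compare $\|g*H_0\|_2$ with $b$. We have
\[
g*H_0-\one_{[0,L]}\,(g*H)=\int g(y)\,H(\cdot-y)\big(\one_{[0,L]}(\cdot-y)-\one_{[0,L]}\big)\,dy .
\]
For given $y$, the function multiplying $g(y)$ is supported on a set of measure at most $2|y|$. It involves only values of $H$ within distance $|y|$ of $\{0,L\}$. Its $L^2$ norm is therefore $\ll|y|^{1/2}(\ell^{-1/2}+\one_{|y|\geq\ell})$. Integrating against $g$ gives $\|g*H_0\|_2=b+O(\ell^{-1/2})$.
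\end{proof}

\subsection{Removing the block boundaries.}
The coupling on a block is efficient only away from its endpoints. To deal with this, we write Brownian motion as a normalised sum of independent copies and place the endpoints differently in each.

\begin{proof}[Proof of Proposition \ref{gauss}]
\emph{Step 1: one copy.}
Let $(f_n,\tilde f_n)_{n\in\Z}$ be independent pairs given by Lemmas \ref{finite} and \ref{haus}. Let $(z_n)$ be independent standard complex Gaussians, independent of these pairs. Let $V_0$ be the continuous function with $V_0(0)=0$ and slope $z_n/\sqrt L$ on $K_n=[nL,(n+1)L]$. Set
\[
W=V_0+\sum_nf_n(\cdot-nL),\qquad\tilde W=V_0+\sum_n\tilde f_n(\cdot-nL),\qquad\Delta=\cG W-\tilde W .
\]
Both $W$ and $\tilde W$ are two-sided Brownian motions, linearly interpolated on $\ell^{-1}\Z$. The variables
\[
\varrho_n=\big(|z_n|^2+\max(|f_n|,|\tilde f_n|)^2\big)^{1/2}
\]
are independent and identically distributed, and $\E e^{\theta\varrho_n^2}<\infty$ for every $\theta<1$. Also $\|W'\|_{L^2(K_n)}\leq\varrho_n$, so Cauchy--Schwarz gives
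\begin{equation}\label{far}
\int_{K_n}|W'(v)q(v-u)|\,dv\leq\varrho_n\,e^{-\dist(u,K_n)}.
\end{equation}

Let $I=[m,m+1]\subset K_0$, with $m$ an integer. Suppose first that $I\subset[\ell,L-\ell]$. With $V=W-f_0$, we have on $I$
\[
\Delta=(\cG f_0-\tilde f_0)+(\cG V-V).
\]
The first term is bounded by Lemma \ref{finite}. For the second we use \eqref{q}, together with $V'=z_0/\sqrt L$ on $K_0$ and \eqref{far} on the other blocks. This gives
\begin{equation}\label{inner}
\sup_I|\Delta|\leq C_\ell+\big(\kappa+O(\ell^{-1/2})\big)\varrho_0+\sum_{n\neq0}e^{-\ell|n|}\varrho_n .
\end{equation}
Otherwise $I$ lies within distance $\ell$ of an endpoint of $K_0$. There $|W-\tilde W|\leq2\sqrt\ell\,\varrho_0$, so by \eqref{q} and \eqref{far},
\begin{equation}\label{outer}
\sup_I|\Delta|\leq2\sqrt\ell\,\varrho_0+\sum_ne^{1-|n|}\varrho_n .
\end{equation}
The corresponding bounds hold on every block.

\smallskip\noindent\emph{Step 2: averaging.}
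Take independent copies $(W^i,\tilde W^i)$ for $0\leq i<\ell^2$, and put
\[
Y=\frac1\ell\sum_iW^i(\cdot-3\ell i),\qquad\tilde Y=\frac1\ell\sum_i\tilde W^i(\cdot-3\ell i).
\]
Then $Y-Y(0)$ and $\tilde Y-\tilde Y(0)$ are again interpolated Brownian motions. The block endpoints of the shifted copies are distinct points of $3\ell\Z$. So for any $I=[m,m+1]$, we can use \eqref{inner} for all the copies but at most one, and \eqref{outer} for that one. We obtain
\[
\sup_I|\cG Y-\tilde Y|\leq C_\ell+\sum_{i,n}c_{i,n}\varrho_n^i,
\]
with deterministic coefficients $c_{i,n}\geq0$ satisfying $\sum c_{i,n}\leq C_\ell$ and
\[
\sum c_{i,n}^2\leq\big(\kappa+O(\ell^{-1/2})\big)^2+\frac{O(\ell)}{\ell^2}\leq\kappa_\ell^2,\qquad\kappa_\ell:=\kappa+C\ell^{-1/2}.
\]

Fix $0<\theta<1$. For all $t\geq0$ we have $\log\E e^{t\varrho_0}\leq t^2/(4\theta)+C_{\ell,\theta}t$. For $t\geq1$ this follows from $t\varrho\leq\theta\varrho^2+t^2/(4\theta)$, and for $t\leq1$ from convexity. By independence and Chernoff's bound,
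\[
\Proba\Big(\sup_I|\cG Y-\tilde Y|>C'_{\ell,\theta}+h\Big)\leq e^{-\theta h^2/\kappa_\ell^2}\qquad(h\geq0).
\]
We take a union bound over $O(N)$ intervals, integrate in $h$, and let $\theta\to1$. This gives
\begin{equation}\label{Ybound}
\limsup_{N\to\infty}\frac1{\sqrt{\log N}}\Big\|\sup_{[0,N]}|\cG Y-\tilde Y|\Big\|_r\leq\kappa_\ell .
\end{equation}

\smallskip\noindent\emph{Step 3: back to Brownian motion.}
Add independent Brownian bridges of length $1/\ell$ to $Y-Y(0)$ and to $\tilde Y-\tilde Y(0)$. This produces two-sided Brownian motions $B$ and $\tilde B$. Three errors separate $G-\tilde B$ from $\cG Y-\tilde Y$ on $[0,N]$.
\begin{itemize}
\item The Gaussian variables $Y(0)$ and $\tilde Y(0)$ do not depend on $N$, and are negligible.
\item On any interval of length $N$, the supremum of the added bridges has $L^r$ norm $\ll\sqrt{(r+\log(\ell N))/\ell}$. By Minkowski's inequality, the same holds after applying $\cG$.
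\item The process $G$ is obtained by applying $\cG$ to $B$ frozen outside $[0,N]$. Hence
\[
\sup_{[0,N]}|G-\cG B|\leq\int g(y)\sup_{|s|\leq|y|}\big(|B_s|+|B_{N+s}-B_N|\big)\,dy,
\]
which is bounded in $L^r$.
\end{itemize}
Together with \eqref{Ybound}, these show that the upper limit in Proposition \ref{gauss} is at most $\kappa+O(\ell^{-1/2})$. Taking $\ell$ large completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR} L.-P. Arguin, P. Bourgade and M. Radziwi\l\l, \emph{The Fyodorov--Hiary--Keating conjecture. I}, arXiv:2007.00988.

\bibitem{Boas} R. P. Boas, \emph{Entire functions}, Academic Press, 1954.

\bibitem{Bou} P. Bourgade, \emph{Mesoscopic fluctuations of the zeta zeros}, Probab. Theory Related Fields \textbf{148} (2010), 479--500.

\bibitem{DE} D. A. Darling and P. Erd\H os, \emph{A limit theorem for the maximum of normalized sums of independent random variables}, Duke Math. J. \textbf{23} (1956), 143--155.

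\bibitem{Den} I. V. Denisov, \emph{A random walk and a Wiener process near a maximum}, Theory Probab. Appl. \textbf{28} (1984), 821--824.

\bibitem{Fan} Y. Fan, \emph{Field convergence and multilinear statistics of the zeros of the Riemann zeta-function}, arXiv:2612.25550.

\bibitem{Har1} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

\bibitem{Har2} A. J. Harper, \emph{The typical size of character and zeta sums is $o(\sqrt x)$}, arXiv:2301.04390.

\bibitem{HW} P.-H. Hsu and P.-J. Wong, \emph{On rates of convergence in central limit theorems of Selberg and Bourgade}, arXiv:2601.02781.

\bibitem{Imh} J.-P. Imhof, \emph{Density factorizations for Brownian motion, meander and the three-dimensional Bessel process, and applications}, J. Appl. Probab. \textbf{21} (1984), 500--510.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

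\bibitem{Mor} F. M\'oricz, \emph{Moment inequalities and the strong laws of large numbers}, Z. Wahrsch. Verw. Gebiete \textbf{35} (1976), 299--314.

\bibitem{MP} P. M\"orters and Y. Peres, \emph{Brownian motion}, Cambridge University Press, 2010.

\bibitem{Rob} A. Roberts, \emph{The multivariate rate of convergence for Selberg's central limit theorem}, arXiv:2212.01411.

\bibitem{SW} E. Saksman and C. Webb, \emph{The Riemann zeta function and Gaussian multiplicative chaos: statistics on the critical line}, Ann. Probab. \textbf{48} (2020), 2680--2754.

\bibitem{Sel} A. Selberg, \emph{Contributions to the theory of the Riemann zeta-function}, Arch. Math. Naturvid. \textbf{48} (1946), 89--155.

\bibitem{Tit} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{Tsang} K.-M. Tsang, \emph{The distribution of the values of the Riemann zeta-function}, Ph.D. thesis, Princeton University, 1984.

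\bibitem{Vas} L. Vassaux, \emph{Brownian behaviour of the Riemann zeta function around the critical line}, arXiv:2505.07352.

\bibitem{Zha} L.-X. Zhang, \emph{Strong invariance principle for random Dirichlet series}, arXiv:2610.18353.

\end{thebibliography}

\end{document}
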